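\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\gE}{\gamma_{\mathrm E}}

\begin{document}

\title[Mixtures of fractional Brownian motions]{Mixtures of fractional Brownian motions: eigenvalues and small ball probabilities to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
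We derive an exact formula for the Fredholm determinant of the covariance operator of a mixture of fractional Brownian motions (fBm). It gives the $L_2$-small ball asymptotics, including the multiplicative constant, for an arbitrary mixing measure. When the Hurst indices stay away from $0$ and $1$, it also gives a quantization rule for the eigenvalues with error $O(n^{-2})$. For finite mixtures both results extend to complete asymptotic expansions. For the mixed fBm we compute all ingredients of the small ball formula. At $H=\frac12\pm\frac1{2N}$ the power of the radius differs from the one stated previously: at $H=\frac34$ it is $\frac{55}{64}$ rather than $1$.
\end{abstract}

\maketitle

\section{Introduction}

A sum of independent Gaussian processes owes its coarse local behaviour to the roughest summand, while finer characteristics may depend on all of them. The standard example is the mixed fractional Brownian motion (fBm)
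$$\widetilde B_t=B_t+B^H_t,\qquad t\in[0,1],$$
the sum of a Brownian motion and an independent fBm with Hurst index $H\in(0,1)$. Its law is equivalent to that of $B$ if $H>\frac34$ \cite{Ch01} and to that of $B^H$ if $H<\frac14$ \cite{vZ07}. We consider it within the family of \emph{mixtures}, the centred Gaussian processes $X$ with covariance
\begin{equation}\label{mix}
K(s,t)=\frac12\int_{(0,1)}\big(s^{2H}+t^{2H}-|t-s|^{2H}\big)\,\mu(dH),
\end{equation}
where $\mu\ne0$ is a finite measure. If $\mu$ consists of finitely many atoms, then $X=\sum c_jB^{H_j}$ is a \emph{finite mixture}. Countable sums were studied in \cite{MS}.

First order eigenvalue asymptotics and logarithmic $L_2$-small ball asymptotics were found in \cite{Br03} for the fBm and in \cite{NN04} for a class which includes $\widetilde B$. The second term for the fBm is due to Chigansky and Kleptsyna \cite{CK}. Their method was extended to other fractional processes in \cite{N21,CKNR}; see also the survey \cite{NP}. The closest work to ours is that of Chigansky, Kleptsyna and Marushkevych \cite{CKM}. They approximated the eigenvalues of $\widetilde B$ and deduced its small ball asymptotics up to an undetermined constant factor.

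Our aim is to find this factor, to continue both approximations to all orders, and to treat general mixtures. The factor turns out to involve all the components. It contains Barnes' $G$-function at the \emph{largest} Hurst index and a Fredholm determinant with an explicit kernel. We also find that the small ball formula of \cite{CKM} needs a correction at
$$H=\tfrac14,\ \tfrac13,\ \tfrac38,\ \dots,\ \tfrac58,\ \tfrac23,\ \tfrac34,$$
where the power of the radius has an anomalous value.

We work with the determinant $\det(I+zK)$ instead of individual eigenvalues. The starting point is the continuous version \cite{BC} of the identity of Geronimo--Case \cite{GC} and Borodin--Okounkov \cite{BO}. The idea of applying it to a regularized symbol and passing to the limit comes from Basor and Widom \cite{BW}. Our phase integral is of the type used in \cite{Kw,KKM}, and the enumeration of eigenvalues by a continuity argument follows \cite{CK}.

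\section{Main results}

With $\kappa_H=\Gamma(2H+1)\sin\pi H$, the covariance \eqref{mix} reads
\begin{equation}\label{spec}
K(s,t)=\frac1{2\pi}\int_\Real(e^{is\xi}-1)(e^{-it\xi}-1)S(\xi)d\xi,\qquad S(\xi)=\int\kappa_H|\xi|^{-1-2H}\mu(dH).
\end{equation}
Put $f(\xi)=\xi^2S(\xi)$. Functions of $\xi>0$ are extended evenly, unless stated otherwise.

A \emph{symbol} is a function $w$, holomorphic and zero-free in a sector $|\arg\xi|<2\phi$ with $0<\phi\le\pi/24$, for which $g_w=\xi w'/w$ is bounded. We call a symbol $f$ \emph{admissible} if it is positive on $\Real_+$ and $|g_f|\le2-p$ for some $p\in(1,2)$. For a mixture, $\Re f(\xi)\ge f(|\xi|)\cos\arg\xi$, and therefore
$$|g_f(\xi)|\le\sup_{H\in\operatorname{supp}\mu}|1-2H|\big/\cos\arg\xi .$$
Thus $f$ is always a symbol, and it is admissible, for small $\phi$, whenever $\mu$ has compact support in $(0,1)$. Any admissible $f$ defines a Gaussian process $X$ through \eqref{spec} with $S=f/\xi^2$.

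To a symbol $w$ we attach the functions
$$\vartheta_w(\xi)=\frac1\pi\int_0^\infty g_w(\xi s)\log\Big|\frac{1+s}{1-s}\Big|\frac{ds}s,\qquad a_w(x)=\frac1\pi\int_0^\infty g_w(\xi)\frac{\sin x\xi}\xi\,d\xi .$$
Set $\sigma_w(\pm\xi)=e^{\mp i\vartheta_w(\xi)}$ for $\xi$ in the sector. Let $\cC$ consist of the rays $\arg\xi=\pi-\phi$ and $\arg\xi=\phi$, oriented from left to right, and define
$$h_w(x)=\frac1{2\pi}\int_\cC\sigma_w(\xi)e^{ix\xi}d\xi .$$
For $T>0$ let $\cH_T(w)$ be the Hankel operator on $L_2(\Real_+)$ with kernel $h_w(T+x+y)$. For example, $h_w(x)=\sin(\pi\alpha)/(\pi x)$ when $w=\xi^{2\alpha}$. We will see that $\|\cH_T(f)\|<1$ for admissible $f$. Finally, put
\begin{equation}\label{cD}
\cD_T(w|v)=\det\Big[\big(I-\cH_T(w)^2\big)\big(I-\cH_1(v)^2\big)^{-1}\Big]\exp\int_1^\infty\big(a_w^2-a_v^2\big)\frac{dx}x .
\end{equation}
Lemma \ref{lem:D} gives conditions under which this is well defined.

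\subsection{Eigenvalues of mixtures}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $K$ on $L_2(0,1)$, and define the frequencies $\nu_n>0$ by $\lambda_n=S(\nu_n)$. For the fBm, \cite{CK} gives
\begin{equation}\label{old}
\nu_n=\Big(n-\frac12\Big)\pi-\frac\pi2\,\frac{(H-\frac12)^2}{H+\frac12}+O(n^{-1}).
\end{equation}
By \cite[Theorem 2.1]{CKM}, the same formula holds for $\widetilde B$ with $H\wedge\frac12$ in place of $H$ and error $O(n^{-|2H-1|})$. The proof there also contains an implicit equation with error $O(n^{-1})$.

Define
\begin{align*}
b(\nu)&=\frac1\pi\int_0^\infty\log\Big|1-\frac{S(\nu s)}{S(\nu)}\Big|ds,\\
\Theta(\nu)&=\nu-\arctan b(\nu)+\frac2\pi\int_1^\infty\log\frac{S(\nu/s)-S(\nu)}{S(\nu)-S(\nu s)}\,\frac{ds}{s^2-1}.
\end{align*}
With $\cH=\cH_1(f)$, $h=h_f(1+\cdot)$ and $(u,v)=\int_0^\infty uv\,dx$, let
$$m=\big(h,(I-\cH^2)^{-1}h\big),\qquad q=h_f(1)+\big(h,\cH(I-\cH^2)^{-1}h\big).$$

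\begin{thm}\label{thm:eig}
Let $f$ be admissible. Then $\Theta(\nu)=\nu+O(1)$ and $\Theta'(\nu)=1+O(\nu^{-1})$ as $\nu\to\infty$, and, with $b=b(\nu_n)$,
\begin{equation}\label{quant}
\Theta(\nu_n)=\pi n-\frac1{\pi n}\bigg(m\,\frac{1+2b^2}{1+b^2}+(-1)^n\frac{2qb}{\sqrt{1+b^2}}\bigg)+O(n^{-2}).
\end{equation}
\end{thm}

\begin{rem}
For $S=\xi^{-d}$ we get $b=\cot\frac\pi d$ and $\Theta(\nu)=\nu+\frac{\pi d}4+\frac\pi d-\frac\pi2$, in agreement with \eqref{old}. For a finite mixture, $\pi xh_f(x)$ tends to $\cos\pi H_{\min}$ as $x\to0$ and to $\cos\pi H_{\max}$ as $x\to\infty$. Since $h_f$ is real analytic, $m>0$ unless $X$ is a multiple of Brownian motion. The term of order $1/n$ is therefore really present.
\end{rem}

\subsection{The small ball probabilities}

Theorem 2.4 of \cite{CKM} expresses $\P(\|\widetilde B\|_2\le\eps)$, up to a constant factor, as $\eps^{\gamma(H\wedge\frac12)}$ times the exponential of a finite sum of powers of $\eps$, where
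$$\gamma(H)=\frac{1+(H-\frac12)^2}{2H}.$$
Our first result determines the constant for every mixture. Let $\gE$ be Euler's constant and put $\mathsf G(\alpha)=G(1+\alpha)^2/G(1+2\alpha)$, where $G$ is Barnes' function. For $z\notin(-\infty,0]$ define
$$\Phi(z)=\frac1\pi\int_0^\infty\log\big(1+zS(\xi)\big)d\xi,\qquad \cE(z)=\gE+\int_0^1\big(a_{\xi^2+zf}(x)^2-1\big)\frac{dx}x,$$
and let $f_\eta(\xi)=f\big(\sqrt{\xi^2+\eta^2}\big)$.

\begin{thm}\label{thm:ball}
Let $X$ be an arbitrary mixture, or let $f$ be admissible. Then the limit $\cR(f)=\lim_{\eta\to0}\cD_1(f_\eta|1)$ exists and is positive. If $u$ is the positive root of $\Phi'(u)=\eps^2$, then, as $\eps\to0$,
\begin{equation}\label{ball}
\P(\|X\|_2\le\eps)=\frac{\exp\big(-\frac12(\Phi(u)-u\eps^2+\cE(u))\big)}{u\sqrt{\pi\,\cR(f)\,\Phi(u)\,|\Phi''(u)|}}\,\big(1+o(1)\big).
\end{equation}
For admissible $f$ the relative error is $O(1/\Phi(u))$. For a finite mixture,
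\begin{equation}\label{Rfin}
\cR(f)=e^{-\gE\alpha^2}\,\mathsf G(\alpha)\,\cD_1(f|\xi^{2\alpha}),\qquad\alpha=\tfrac12-H_{\max}.
\end{equation}
\end{thm}

Let us spell this out for $X=c_1B^{H_1}+c_2B^{H_2}$ with $H_1<H_2$. Write
$$S(\xi)=\kappa\,\xi^{-d}\big(1+(\ell/\xi)^\delta\big),\qquad d=1+2H_1,\quad\delta=2(H_2-H_1),$$
so that $\kappa=c_1^2\kappa_{H_1}$ and $\ell^\delta=c_2^2\kappa_{H_2}/\kappa$. Put
$$\alpha_j=\tfrac12-H_j,\qquad\omega=\frac1{d\sin(\pi/d)},\qquad x_k=\frac{1-k\delta}d .$$
Denoting by $[v^k]$ the coefficient of $v^k$, define
$$Q(v)=\sum_{0\le k<1/\delta}\binom{x_k}k\frac{\sin\pi x_0}{\sin\pi x_k}v^k,\qquad B_k=\frac{dH_1\omega}{(1-k\delta)(d-k\delta)}\,[v^k]\,Q(v)^{\frac{d-k\delta}{d-1}}.$$
Finally, let
\begin{gather*}
\jmath(s)=\int_0^\infty\bigg(\frac{\sinh^2(\pi t/2)}{\sinh^2(\pi t/s)}-\frac{s^2}4\bigg)\frac{dt}{t\sinh\pi t}-\frac{s^2}4\log2,\\
\Delta=\det\Big[\big(I-\cH_1(f)^2\big)\big(I-\cH_1(\xi^{2\alpha_2})^2\big)^{-1}\Big].
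\end{gather*}

\begin{thm}\label{thm:two}
With $\Lambda=(\kappa\omega/\eps^2)^{1/(2H_1)}$, as $\eps\to0$,
$$\P(\|X\|_2\le\eps)=\big(1+o(1)\big)\,C\,\Lambda^{-\frac{1+\alpha_1^2}2}\exp\bigg(-\sum_{0\le k<1/\delta}B_k\ell^{k\delta}\Lambda^{1-k\delta}-\frac\ell2Y\bigg),$$
where
$$C^{-2}=2\pi H_1\omega^2\,\ell^{\alpha_2^2-\alpha_1^2}\,e^{\jmath(d)+\jmath(\delta)}\,\mathsf G(\alpha_2)\,\Delta .$$
Here $Y=1/\sin(\pi/\delta)$ if $1/\delta$ is not an integer, while for $\delta=1/N$
$$Y=\frac{(-1)^{N-1}}{\pi N}\bigg(\log\frac\Lambda\ell+1-\frac1d\sum_{j=1}^{N-1}\frac1j\bigg)+\frac{d\omega}{d-1}\,[v^N]\big(Q\log Q\big).$$
\end{thm}

\begin{example}
For $\widetilde B$ we have $H_1=H\wedge\frac12$, $\delta=|2H-1|$ and $\ell=\kappa_H^{1/(2H-1)}$. If $H>\frac34$, then, with $\alpha=\frac12-H$,
$$\P(\|\widetilde B\|_2\le\eps)=\frac{4\eps}{\sqrt\pi}\,\frac{\exp\big(-\frac18\eps^{-2}-2^{2H-4}\Gamma(2H+1)\eps^{4H-4}\big)}{\big(\ell^{\alpha^2}e^{\jmath(\delta)+\ell/\sin(\pi/\delta)}\,\mathsf G(\alpha)\,\Delta\big)^{1/2}}\big(1+o(1)\big).$$
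If $\delta=1/N$, the logarithm in $Y$ changes the power of $\eps$ to
$$\gamma(H_1)-\frac{(-1)^N\ell}{2\pi NH_1}.$$
This equals $\frac{55}{64}$ at $H=\frac34$ and $\frac{17}8-\frac8{\pi^2}$ at $H=\frac14$. Hence Theorem 2.4 of \cite{CKM}, as stated in the arXiv version, fails at all points $H=\frac12\pm\frac1{2N}$, $N\ge2$. At these points an integral absorbed into $O(1)$ in Section 4.1 of that paper grows logarithmically. The coefficients in the exponent need not be positive either: $B_2\to-\infty$ as $H\uparrow\frac34$.
\end{example}

\subsection{Expansions to all orders}

We say that a function $F$ has a \emph{complete expansion} if, for every $M$, it equals a finite sum of terms $c\,x^{-e}(\log x)^l$, with real $e$ and integer $l\ge0$, plus $O(x^{-M})$ as $x\to\infty$.

\begin{thm}\label{thm:all}
Let $X$ be a finite mixture. Then $\nu_n-\pi n$ has a complete expansion in $n$ along even $n$, and another along odd $n$. Moreover, there are $C>0$, $\gamma\in\Real$ and finitely many $\beta_k\in\Real$, $e_k>0$ such that
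$$\P(\|X\|_2\le\eps)=C\eps^\gamma\exp\Big(-\sum_k\beta_k\eps^{-e_k}\Big)\big(1+F(1/\eps)\big),$$
where $F$ tends to zero and has a complete expansion.
\end{thm}

We do not know a closed form for $\Delta$. Theorem \ref{thm:eig}, unlike Theorem \ref{thm:ball}, does not cover mixing measures that accumulate at $0$ or $1$.

\section{Proof of Theorem \ref{thm:eig}}

We first derive an exact formula for $D_T(z)=\det(I+zK)$, where $K$ acts on $L_2(0,T)$, and write $D=D_1$. Continuing this formula to the negative axis gives a scalar equation for the eigenvalues, which we then analyse asymptotically. In Sections \ref{sec:sym} and \ref{sec:det}, $f$ is admissible or comes from an arbitrary mixture. In the latter case we set $p=1$.

\subsection{Symbols and Hankel operators}\label{sec:sym}

The functions $\vartheta_w$ and $a_w$ are linear in $\log w$ and vanish for constant $w$. For $w=\xi^{2\alpha}$ they equal $\pi\alpha$ and $\alpha$. For $\Re\zeta>0$,
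\begin{equation}\label{ex}
a_{\xi^2+\zeta^2}(x)=e^{-\zeta x},\qquad\sigma_{\xi^2+\zeta^2}(\xi)=\frac{\zeta-i\xi}{\zeta+i\xi}.
\end{equation}
Integration by parts and rotation of the contour give
\begin{equation}\label{hilb}
\vartheta_w(\xi)=\frac2\pi\int_0^\infty\frac{\xi\,(\log w(s)-\log w(\xi))}{s^2-\xi^2}\,ds .
\end{equation}

\begin{lem}\label{lem:sym}
Suppose $|g_w|\le M$ for $|\arg\xi|\le\phi$. Then $|\vartheta_w|\le\pi M/2$ there, and $|a_w|\le CM$. Let $r>0$, $r\ne1$.

a) If $|g_w|\le M|\xi/L|^r$, then $|\vartheta_w(\xi)|\le CM|\xi/L|^{r\wedge1}$ and $|a_w(x)|\le CM(Lx)^{-r}$.

b) If $|g_w|\le M|L/\xi|^r$, then $|a_w(x)|\le CM(Lx)^{r\wedge1}$.

\noindent Bounded pointwise convergence of $g_w$ implies pointwise convergence of $\vartheta_w$ and $a_w$.
\end{lem}

\begin{proof}
The kernel defining $\vartheta_w$ is positive, has mass $\pi/2$, and is $O(\min(1,s^{-2}))$ away from $s=1$. This gives the claims on $\vartheta_w$. In the integral for $a_w$ over $(1/x,\infty)$, write the sine in terms of $e^{\pm ix\xi}$ and rotate the contours to $1/x+e^{\pm i\phi}\Real_+$. The integrals become absolutely convergent, and
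$$|a_w(x)|\le C\int_0^\infty xe^{-cxt}\sup_{|\xi|=t}|g_w(\xi)|\,dt .$$
The claims on $a_w$ follow.
\end{proof}

Let $e_\xi(x)=e^{i\xi x}$. For a function $\sigma$ on $\cC$ put
$$\cH_T[\sigma]=\frac1{2\pi}\int_\cC\sigma(\xi)e^{iT\xi}\,e_\xi\otimes e_\xi\,d\xi,$$
where $e_\xi\otimes e_\xi$ has kernel $e_\xi(x)e_\xi(y)$. Then $\cH_T(w)=\cH_T[\sigma_w]$ and $\partial_T\cH_T[\sigma]=\cH_T[i\xi\sigma]$. Since $\|e_\xi\|^2=1/(2\Im\xi)$, the trace norm satisfies
\begin{equation}\label{trace}
\|\cH_T[\sigma]\|_1\le C\int_\cC|\sigma(\xi)|e^{-cT|\xi|}\frac{|d\xi|}{|\xi|}.
\end{equation}
If $\sigma$ is bounded and holomorphic between $\cC$ and $\Real$, we can move the contour to $\Real$. With $\widehat u(\xi)=(u,e_\xi)$, Plancherel's theorem then gives
\begin{equation}\label{opn}
\|\cH_T[\sigma]u\|^2\le\frac1{2\pi}\int_\Real|\sigma(\xi)\widehat u(\xi)|^2d\xi .
\end{equation}
If $\sigma$ is bounded and holomorphic in the whole upper half-plane, then $\cH_T[\sigma]=0$.

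For admissible $f$ the operator $\cH_T(f)$ is self-adjoint, and $|\vartheta_f|\le\theta_0:=(2-p)\pi/2$. Applying \eqref{opn} to $\sigma_f-\cos\theta_0$ we obtain
\begin{equation}\label{norm}
\|\cH_T(f)\|\le\sin\theta_0<1 .
\end{equation}

\begin{lem}\label{lem:D}
Let $v,w$ be symbols, with $v>0$ on $\Real_+$ and $\|\cH_1(v)\|\le c<1$. Suppose that $|g_v|,|g_w|\le M$ and $|g_w-g_v|\le M|\xi/L|^r$, where $r>0$, $r\neq1$. Then $\cD_T(w|v)$ is well defined and $C^1$ in $T>0$. For $L\ge1$,
$$\cD_1(w|v)=1+O(L^{-(r\wedge1)}),\qquad\partial_T\cD_T(w|v)|_{T=1}=O(1),$$
with constants depending only on $c,M,r,\phi$. If $g_v$ and $g_w$ converge pointwise, with all constants fixed, then $\cD_T(w|v)$ converges accordingly.
\end{lem}

\begin{proof}
By Lemma \ref{lem:sym}, $|\sigma_w-\sigma_v|\le C|\xi/L|^{r\wedge1}$ and $|a_w^2-a_v^2|\le C(Lx)^{-r}$. By \eqref{trace}, the operator
$$E=\cH_T(w)-\cH_1(v)=\cH_T[\sigma_w-\sigma_v]+\int_1^T\cH_t[i\xi\sigma_v]dt$$
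is $C^1$ in $T$ in trace norm. At $T=1$ we have $\|E\|_1=O(L^{-(r\wedge1)})$ and $\|\partial_TE\|_1=O(1)$. With $B=\cH_1(v)$, the determinant in \eqref{cD} is
$$\det\big[I-(E^2+EB+BE)(I-B^2)^{-1}\big],$$
which gives the estimates. Under the assumed convergence, $E$ converges in trace norm by \eqref{trace}, and the self-adjoint operators $B$ converge strongly by \eqref{opn}. Hence the perturbation of $I$ converges in trace norm.
\end{proof}

\subsection{An exact formula for the determinant}\label{sec:det}

The bounds on $g_f$ imply $|\arg S(\xi)|\le4|\arg\xi|$ and $|S(\xi)|\asymp S(|\xi|)$ in the sector, and
\begin{equation}\label{pow}
t^{-3}\le S(t\xi)/S(\xi)\le t^{-p},\qquad t\ge1,\ \xi>0 .
\end{equation}
For $z\notin(-\infty,0]$ let $\rho=\xi^2+zf$ and $y=1/(zS)$, and define $L$ by $|z|S(L)=1$. In a sufficiently thin sector $\arg y$ stays away from $\pm\pi$. Since $g_\rho-g_f=(2-g_f)y/(1+y)$, we have there
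\begin{equation}\label{grho}
|g_\rho-g_f|\le C\min(1,|\xi/L|^p),\qquad|g_\rho-2|\le C\min(1,|L/\xi|^p).
\end{equation}
The sector and the constants can be chosen uniformly for $|\arg z|\le\pi/6$. Because
\begin{equation}\label{geta}
g_{f_\eta}(\xi)=g_f\big(\sqrt{\xi^2+\eta^2}\big)\frac{\xi^2}{\xi^2+\eta^2},
\end{equation}
the same bounds hold for $f_\eta$, uniformly in $\eta$. For fixed $\eta>0$, the function $f_\eta$ is even and holomorphic near the origin.

Let $W_T(w)$ be the operator on $L_2(0,T)$ equal to $I$ plus the convolution whose Fourier multiplier is $w-1$. We use the following identity from \cite{BC}; see also \cite[Section II]{BW}. Suppose that $w$ is even, bounded away from zero and of index zero, that $w-1\in L_1\cap L_\infty$, and that the inverse Fourier transform of $w-1$ is integrable with weight $1+|x|$. Let $k$ be the inverse Fourier transform of $\log w$, and let $w=w_+w_-$ be the Wiener--Hopf factorization. Then
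$$\det W_T(w)=\exp\Big(Tk(0)+\int_0^\infty xk(x)^2dx\Big)\det(I-A_T^2),$$
where $A_T$ is the Hankel operator on $L_2(\Real_+)$ with kernel
$$\frac1{2\pi}\int_\Real\Big(\frac{w_+}{w_-}-1\Big)e^{i(T+x+y)\xi}d\xi .$$
If $w$ is also a symbol, then $k(x)=-a_w(x)/x$ by partial integration, and $w_+/w_-=\sigma_w$ by \eqref{hilb}. The identity becomes
\begin{equation}\label{BO}
\det W_T(w)=\det\big(I-\cH_T(w)^2\big)\exp\Big(\frac T\pi\int_0^\infty\log w\,d\xi+\int_0^\infty a_w^2\frac{dx}x\Big).
\end{equation}

\begin{lem}\label{lem:reg}
Let $\eta>0$, and let $D_t$, $\rho$, $\Phi$, $\cE$ be formed with $f_\eta$ in place of $f$. Then
$$\int_0^TD_t(z)dt=\cD_T(\rho|1)\,e^{T\Phi(z)+\cE(z)},\qquad z\notin(-\infty,0].$$
\end{lem}

\begin{proof}
For $\eps>0$ put $w=\rho/(\xi^2+\eps^2)$. This is a smooth, even, zero-free function, and $w-1$ is integrable together with all its derivatives. So \eqref{BO} applies.

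The kernel of $W_T(w)-I$ is $zr(s-t)$, where
$$r(t)=\frac1{2\pi}\int_\Real\frac{f_\eta(\xi)-\eps^2/z}{\xi^2+\eps^2}e^{it\xi}d\xi,\qquad r(0)=\frac{f_\eta(0)}{2\eps}+O(1).$$
Write the Fredholm series of $\det W_T(w)$ as a sum of integrals over $0<t_1<\dots<t_n<T$. Shift the variables by $t_1$, and take the Schur complement of the entry $r(0)$. This gives
$$\det W_T(w)=1+zr(0)\int_0^T\det(I+zK^\eps)_{L_2(0,t)}\,dt,$$
where $K^\eps(s,t)=r(s-t)-r(s)r(t)/r(0)$. As $\eps\to0$, dominated convergence applied to $r(0)-r(t)$ shows that $K^\eps$ tends locally uniformly to the covariance \eqref{spec} with density $f_\eta/\xi^2$. By Hadamard's inequality the determinants converge, and so
\begin{equation}\label{lim}
\int_0^TD_t(z)dt=\lim_{\eps\to0}\frac{2\eps}{\rho(0)}\det W_T(w).
\end{equation}

We now take the limit in \eqref{BO}. First, $\frac1\pi\int_0^\infty\log w\,d\xi=\Phi(z)-\eps$. Next, by \eqref{ex},
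$$\sigma_w+\sigma_\rho=\frac{2\eps}{\eps-i\xi}(\sigma_\rho-1)+\frac{2\eps}{\eps-i\xi}.$$
The last term has zero Hankel operator, and $\sigma_\rho-1=O(|\xi|)$. Hence $\cH_T(w)\to-\cH_T(\rho)$ in trace norm by \eqref{trace}. Finally, $a_w=a_\rho-e^{-\eps x}$, and
$$a_w^2=(a_\rho^2-e^{-2x})-2(a_\rho e^{-\eps x}-e^{-x})+(e^{-2\eps x}+e^{-2x}-2e^{-x}).$$
Integrate against $dx/x$ over $\Real_+$. The first term gives $\cE(z)+\int_1^\infty a_\rho^2\,dx/x+\log2$, and the third gives $-\log4\eps$. The second tends to
$$-2\int_0^\infty(a_\rho-e^{-x})\frac{dx}x=\log\rho(0),$$
by Fourier inversion at $\xi=0$ for $\log(\rho/(\xi^2+1))$. Substitution into \eqref{lim} completes the proof.
\end{proof}

\begin{prop}\label{prop:det}
Let $f$ be admissible. Then $\cR(f)$ exists and is positive, and
\begin{equation}\label{exact}
D_T(z)=\cR(f)\,\partial_T\Big[\cD_T(\xi^2+zf\,|f)\,e^{T\Phi(z)+\cE(z)}\Big],\qquad z\notin(-\infty,0].
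\end{equation}
\end{prop}

\begin{proof}
In Lemma \ref{lem:reg} write $\cD_T(\rho|1)=\cD_1(f_\eta|1)\,\cD_T(\rho|f_\eta)$ and let $\eta\to0$. The covariances converge locally uniformly, and hence so do the determinants $D_t(z)$. By \eqref{norm}, \eqref{grho} and Lemmas \ref{lem:sym} and \ref{lem:D}, the quantities $\Phi$, $\cE$ and $\cD_T(\rho|f_\eta)$ converge to their counterparts for $f$.

For $T=1$ and large $z>0$, the limit $\cD_1(\xi^2+zf|f)=1+O(1/L)$ is positive. Therefore $\cD_1(f_\eta|1)$ has a positive finite limit. We obtain the integrated form of \eqref{exact} for all $z$ and $T$, and it remains to differentiate.
\end{proof}

\subsection{Reduction to a scalar equation}\label{sec:red}

Let $f$ be admissible, $|\arg\nu|\le\phi/2$ and $|\nu|$ large. The constants in the $O$-terms involving $\nu$ depend only on $p$ and $\phi$. Put $z=-1/S(\nu)$ and $\zeta=-i\nu$, and factor
$$\rho=(\xi^2+\zeta^2)\psi,\qquad\psi=\frac{f(\xi)}{f(\nu)}\chi,\qquad\chi(\xi)=\frac{1-S(\nu)/S(\xi)}{1-\xi^2/\nu^2}.$$

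\begin{lem}\label{lem:chi}
For $|\arg\xi|\le\phi$, the function $\chi$ is holomorphic and zero-free, and $|g_\chi|\le C\min(1,|\xi/\nu|^p)$.
\end{lem}

\begin{proof}
Write $\xi=\nu e^y$. Then $S(\nu)/S(\xi)=e^{yA}$, where $A=\int_0^1(2-g_f(\nu e^{ty}))dt$. We have $|A-2|<1$ and $|\Im(yA)|\le6\phi$, and $dA/dy$ is bounded by Cauchy's estimate. With $E(v)=(e^v-1)/v$,
$$\chi=\frac A2\,\frac{E(yA)}{E(2y)}.$$
In the strip $|\Im v|\le\pi$ the function $E$ has no zeros and $E'/E$ is bounded. Hence $\chi$ is zero-free and $g_\chi=d\log\chi/dy$ is bounded. For small $|\xi/\nu|$, differentiate the definition of $\chi$ and use \eqref{pow}.
\end{proof}

Since $\psi=(1-S(\xi)/S(\nu))/(1-\nu^2/\xi^2)$, both $\log\psi$ and $g_\psi$ are $O(|\nu/\xi|^p)$ for large $|\xi/\nu|$. So the functions
$$b(\nu)=\frac1\pi\int_0^\infty\log\psi(\nu s)ds,\qquad\theta(\nu)=\vartheta_\psi(\nu)$$
are bounded and holomorphic in $\nu$. For real $\nu$ this $b$ is the one defined earlier, because $\int_0^\infty\log|1-s^{-2}|ds=0$. Folding the integral \eqref{hilb} about $s=\nu$ and using $\int_1^\infty\frac{\log s}{s^2-1}ds=\frac{\pi^2}8$, we find
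\begin{equation}\label{Theta}
\Theta(\nu)=\nu-\theta(\nu)+\tfrac\pi2-\arctan b(\nu).
\end{equation}
Together with Cauchy's estimate, this proves the assertions on $\Theta$ and $\Theta'$.

Suppose for now that $\Im\nu>0$. Then $\arg S(\nu)<0$, so \eqref{exact} applies, and $\Phi(z)=\zeta(1+ib)$. The operator $\cH_T(\rho)$ is defined by rays close to the real axis, and
$$\sigma_\rho=\frac{\nu+\xi}{\nu-\xi}\,\sigma_f\,\sigma_\chi .$$
Moving the rays to $\cC$ crosses the pole at $\xi=\nu$. Thus
$$\cH_T(\rho)=\widetilde\cH_T+2\zeta Z\,e_\nu\otimes e_\nu,\qquad Z=e^{i(\nu T-\theta)},$$
where $\widetilde\cH_T=\cH_T[\sigma_\rho]$ is the integral over $\cC$. By Lemmas \ref{lem:sym} and \ref{lem:chi}, $\sigma_\rho-\sigma_f=O(|\xi/\nu|)$ on $\cC$. Hence, for $T$ near $1$,
\begin{equation}\label{close}
\|\widetilde\cH_T-\cH_T(f)\|_1+\|\partial_T\widetilde\cH_T-\partial_T\cH_T(f)\|_1=O(1/|\nu|),
\end{equation}
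and $I\pm\widetilde\cH_T$ are invertible with uniformly bounded inverses.

Factor $I-\cH_T(\rho)^2=(I-\cH_T(\rho))(I+\cH_T(\rho))$ and extract the rank one terms. The determinant in $\cD_T(\rho|f)$ becomes $\widetilde\cD_T\,(1-c_+Z)(1+c_-Z)$, where
$$\widetilde\cD_T=\det\big[(I-\widetilde\cH_T^2)(I-\cH^2)^{-1}\big],\qquad c_\pm=2\zeta\big(e_\nu,(I\mp\widetilde\cH_T)^{-1}e_\nu\big).$$
Since $(e_\nu,e_\nu)=1/(2\zeta)$, the resolvent identity gives
\begin{equation}\label{cpm}
c_\pm=1+\frac2\zeta\Big(\pm k_T(0)^\circ+\big(k_T,(I\mp\widetilde\cH_T)^{-1}k_T\big)\Big),
\end{equation}
where the vector $k_T=\zeta\widetilde\cH_Te_\nu$ and the scalar $k_T(0)^\circ=\zeta(e_\nu,k_T)$ are
$$k_T=\frac1{2\pi}\int_\cC\frac{\nu\,\sigma_\rho e^{iT\xi}}{\nu+\xi}e_\xi\,d\xi,\qquad k_T(0)^\circ=\frac1{2\pi}\int_\cC\frac{\nu^2\sigma_\rho e^{iT\xi}}{(\nu+\xi)^2}d\xi .$$
In this form $c_\pm$ and $\widetilde\cD_T$ are holomorphic in $\nu$ across the real axis.

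The remaining factor in \eqref{exact} is the exponential of
$$\cE(z)+\int_1^\infty(a_\rho^2-a_f^2)\frac{dx}x .$$
This expression stays bounded when $\Im\nu\downarrow0$ with $\Re\nu$ fixed. Indeed, $a_\rho=e^{-\zeta x}+a_\psi$, and Lemma \ref{lem:sym} gives $a_\psi=O(x)$ and $a_\psi-a_f=O(x^{-p})$. The only terms left are the integrals of $e^{-2\zeta x}/x$ and $e^{-\zeta x}a_f(x)/x$ over $(1,\infty)$. They are bounded by partial integration, since $xa_f'(x)$ is bounded, by Lemma \ref{lem:sym} applied with $\xi g_f'$ in place of $g_w$.

If $\nu=\nu_n$ is large, then $D(z)=0$. We conclude that at $T=1$
\begin{equation}\label{scalar}
\big(\zeta(1+ib)+\partial_T\log\widetilde\cD_T+\partial_T\big)\big[(1-c_+Z)(1+c_-Z)\big]=0 .
\end{equation}

\subsection{Asymptotic analysis}

Let $\nu$ be real and $T=1$. We have $k_1=h+O(\nu^{-1})$ in $L_2$ and $k_1(0)^\circ=h_f(1)+O(\nu^{-1})$, and the $T$-derivatives of both are bounded. So \eqref{close} and \eqref{cpm} give
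$$c_\pm=1+\frac2\zeta(m\pm q)+O(\nu^{-2}),\qquad\partial_Tc_\pm=O(\nu^{-1}).$$
The kernel of $\cH_T(f)^2$ is $\int_T^\infty h_f(x+s)h_f(s+y)ds$. Its derivative at $T=1$ is $-h\otimes h$, and hence $\partial_T\log\widetilde\cD_T=m+O(\nu^{-1})$. Using $\partial_TZ=-\zeta Z$ and dividing \eqref{scalar} by $\zeta$, we obtain
\begin{equation}\label{quad}
1+i\Big(b+\frac m\nu\Big)+\frac{4qb}\nu Z+e^{4im/\nu}\Big(1-i\Big(b+\frac m\nu\Big)\Big)Z^2=O(\nu^{-2}).
\end{equation}
Divide by $2Ze^{2im/\nu}$ and use \eqref{Theta}:
$$\sqrt{1+(b+m/\nu)^2}\,\sin\Big(\Theta(\nu)+\frac m\nu\,\frac{1+2b^2}{1+b^2}\Big)=-\frac{2qb}\nu+O(\nu^{-2}).$$
Thus, for large $n$, there is an integer $k_n$ with $\Theta(\nu_n)=\pi k_n+O(1/\nu_n)$, and \eqref{quant} holds with $k_n$ in place of $n$ on the right.

It remains to show that $k_n=n$. The functions $f^s$, $s\in[0,1]$, are admissible with the same $p$ and $\phi$. The corresponding operators are norm continuous in $s$ and have bounded traces. So $\nu_n(s)$ is continuous in $s$ and, by \eqref{pow}, tends to infinity uniformly as $n\to\infty$. For large $n$, the continuous function $s\mapsto\Theta_s(\nu_n(s))$ stays within distance $1$ of $\pi\mathbb Z$. Therefore $k_n$ does not depend on $s$. At $s=0$ the process is Brownian motion, with $\nu_n=(n-\frac12)\pi$ and $\Theta(\nu)=\nu+\frac\pi2$. Hence $k_n=n$. \qed

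\section{Proof of Theorem \ref{thm:ball}}

Let $u\to\infty$, define $L$ by $uS(L)=1$, and let $z$ range over the disc $|z-u|\le u/2$. We show that, uniformly on this disc,
\begin{equation}\label{Das}
D(z)=\cR(f)\,\Phi(z)\,e^{\Phi(z)+\cE(z)}\big(1+o(1)\big),
\end{equation}
and then invert the Laplace transform. From \eqref{pow} and the definition of $\Phi$,
\begin{equation}\label{size}
\Re\Phi(z)\asymp|\Phi(z)|\asymp\Phi(u)\ge cL,\qquad u^2|\Phi''(u)|\asymp L .
\end{equation}
If $p>1$, then also $\Phi(u)\asymp L$.

\subsection{Admissible symbols}

By \eqref{grho} and Lemma \ref{lem:D}, $\cD_1(\rho|f)=1+O(1/L)$ and its $T$-derivative is bounded. So \eqref{exact} gives \eqref{Das} with relative error $O(1/L)$.

\subsection{Arbitrary mixtures}

Fix $\eta\in(0,1]$ and mark objects built from $f_\eta$ by the index $\eta$. The self-adjoint operator $\cH_1(f_\eta)$ is compact by \eqref{trace}, and $|\vartheta_{f_\eta}|<\pi/2$ pointwise on $\Real$. Apply \eqref{opn} to $\sigma_{f_\eta}-c$ with small $c>0$. This gives $\|\cH_1(f_\eta)v\|<\|v\|$ for each $v\ne0$, and so $\|\cH_1(f_\eta)\|<1$. Lemma \ref{lem:reg}, and Lemma \ref{lem:D} with $r=\frac12$, now yield
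\begin{equation}\label{Deta}
D_\eta(z)=\cD_1(f_\eta|1)\,\Phi_\eta(z)\,e^{\Phi_\eta(z)+\cE_\eta(z)}\big(1+o(1)\big).
\end{equation}

Next we compare $f$ with $f_\eta$, uniformly in $z$. On the real axis, $|\log(\rho/\rho_\eta)|\le\frac12\log(1+\eta^2/\xi^2)$, so $|\Phi-\Phi_\eta|\le\eta/2$. In the sector, $\log(\rho/\rho_\eta)=O(\eta^2/|\xi|^2)$ for $|\xi|\ge2\eta$. By Cauchy's estimate, $|g_\rho-g_{\rho_\eta}|\le C\min(1,\eta^2/|\xi|^2)$, and Lemma \ref{lem:sym} gives $|\cE-\cE_\eta|\le C\eta$.

The determinants are compared by a trace class argument, in the spirit of \cite{Li}. For $\varphi\in L_2(0,1)$ let $F$ be the Fourier transform of $1_{[0,1]}(x)\int_x^1\varphi$. Then $\langle K\varphi,\varphi\rangle=\frac1{2\pi}\int|F|^2f$, and similarly for $f_\eta$. There is a fixed Schwartz function $\varphi_0$ such that $F=F*\varphi_0$ for all such $F$. Hence
$$|F(\xi)|^2\le\int|F|^2f_\eta\cdot\int\frac{|\varphi_0(\xi-s)|^2}{f_\eta(s)}ds\le\frac C{f_1(\xi)}\langle K_\eta\varphi,\varphi\rangle,$$
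with $C$ independent of $\eta$. Here we used \eqref{pow} for $|s|\ge1$. For $|s|\le1$ we used $f_\eta(s)\ge c|s|^{1-c}$ with some $c>0$, which holds because $\mu$ charges a compact subset of $(0,1)$.

It follows that $F(\xi)=\langle K_\eta^{1/2}\varphi,v_\xi\rangle$ for vectors with $\|v_\xi\|^2\le C/f_1(\xi)$. Consequently $K-K_\eta=K_\eta^{1/2}A_\eta K_\eta^{1/2}$ with
$$\|A_\eta\|_1\le C\int_\Real\frac{|f-f_\eta|}{f_1}d\xi .$$
This tends to zero with $\eta$, since the integrand is $O(\eta^2/\xi^2)$ for $|\xi|\ge1$, and $f_\eta\le f+C$ on $[-1,1]$. Moreover,
$$D(z)/D_\eta(z)=\det\big(I+A_\eta\,zK_\eta(I+zK_\eta)^{-1}\big),\qquad\|zK_\eta(I+zK_\eta)^{-1}\|\le1 .$$
Combining these bounds with \eqref{Deta}, we get
$$\lim_{\eta\to0}\limsup_{u\to\infty}\sup_z\big|\log D-\Phi-\log\Phi-\cE-\log\cD_1(f_\eta|1)\big|=0 .$$
Thus $\log\cD_1(f_\eta|1)$ is Cauchy as $\eta\to0$, and \eqref{Das} holds.

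\subsection{Inversion of the Laplace transform}\label{sec:inv}

This step is the saddle point method of \cite{S74,DLL}. By \eqref{grho} and Lemma \ref{lem:sym},
$$|a_{\xi^2+zf}(x)-a_{\xi^2+uf}(x)|\le C\min(Lx,1/(Lx))^{1/2},$$
so $\cE(z)-\cE(u)=O(1)$. By \eqref{Das} and \eqref{size}, $\log D-\Phi$ has bounded oscillation on the disc. Put $y_n=u\lambda_n/(1+u\lambda_n)$ and $s_j=\sum_ny_n^j$. Cauchy's estimates give
\begin{align*}
s_1&=u(\log D)'(u)=u\Phi'(u)+O(1),\\
s_2&=-u^2(\log D)''(u)=u^2|\Phi''(u)|+O(1).
\end{align*}
Also $s_j\le s_2\asymp L$ for $j\ge2$.

Since $\mathbb Ee^{-z\|X\|_2^2/2}=D(z)^{-1/2}$, inversion along $z=u(1+it)$ gives
\begin{equation}\label{inv}
\P(\|X\|_2\le\eps)=\frac{e^{u\eps^2/2}}{2\pi\sqrt{D(u)}}\int_\Real\frac{e^{itu\eps^2/2}}{1+it}\prod_n(1+ity_n)^{-1/2}dt .
\end{equation}
By concavity, $1+t^2y_n^2\ge(1+t^2)^{y_n^2}$. So the integrand is bounded by $(1+t^2)^{-s_2/4}$, and the range $|t|>L^{-2/5}$ contributes $O(e^{-cL^{1/5}})$.

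Take $\Phi'(u)=\eps^2$; this has a unique root, as $\Phi'$ decreases from $\infty$ to $0$. For $|t|\le L^{-2/5}$, the logarithm of the integrand has real part $-s_2t^2/4+O(t^2+Lt^4)$ and imaginary part $O(|t|+L|t|^3)$. The integral is real, so only the cosine of the imaginary part matters. The integral therefore equals $\sqrt{4\pi/s_2}\,(1+O(1/L))$. Together with \eqref{Das}, this proves \eqref{ball} and the error bound.

\subsection{The constant for finite mixtures}

Let $|\alpha|<\frac12$, $v=\xi^{2\alpha}$ and $w=(\xi^2/(\xi^2+L^2))^\alpha$. The Corollary in \cite[Section I]{BW} states, after rescaling, that $e^{\alpha L}\det W_1(w)$ is asymptotic to the Toeplitz determinant of order $n\sim L/2$ with symbol $|1-e^{it}|^{2\alpha}$. That determinant is $n^{\alpha^2}\mathsf G(\alpha)(1+o(1))$ by \cite{W73}. Thus
$$\det W_1(w)=e^{-\alpha L}(L/2)^{\alpha^2}\mathsf G(\alpha)\big(1+o(1)\big),\qquad L\to\infty .$$
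On the other hand, apply \eqref{BO} to $((\xi^2+\eta^2)/(\xi^2+L^2))^\alpha$ and let $\eta\to0$, as in Proposition \ref{prop:det}. This gives
$$\det W_1(w)=\cR(v)\,\cD_1(w|v)\exp\Big(-\alpha L+\alpha^2\int_0^1(1-e^{-Lx})^2\frac{dx}x\Big).$$
As $L\to\infty$, the integral is $\log(L/2)+\gE+o(1)$, and $\cD_1(w|v)\to1$ by Lemma \ref{lem:D}. Hence $\cR(v)=e^{-\gE\alpha^2}\mathsf G(\alpha)$.

For a finite mixture and $\alpha=\frac12-H_{\max}$, we have $g_f-2\alpha=O(|\xi|^r)$ for some $r\in(0,1)$. By \eqref{geta}, the same bound holds for $g_{f_\eta}-g_{v_\eta}$, uniformly in $\eta$. Letting $\eta\to0$ in $\cD_1(f_\eta|1)=\cD_1(f_\eta|v_\eta)\cD_1(v_\eta|1)$ gives \eqref{Rfin}. \qed

\section{Proof of Theorem \ref{thm:two}}

We evaluate the factors in \eqref{ball}. In this section $L=(\kappa u)^{1/d}$, which is asymptotically equal to the previous $L$. By scaling and dominated convergence,
\begin{equation}\label{lead}
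\Phi(u)\sim d\omega L,\qquad u\Phi'(u)\sim\omega L,\qquad u^2|\Phi''(u)|\sim\frac{d-1}d\,\omega L,
\end{equation}
where $\sim$ means that the ratio tends to one. In particular, $L\sim\Lambda$ when $\Phi'(u)=\eps^2$.

\subsection{Asymptotics of $\cE(u)$}

For $s>0$ let $A_s=a_{1+\xi^s}$, and put
$$J(\alpha,s)=\int_0^1\big((\alpha+A_s)^2-(\alpha+\tfrac s2)^2\big)\frac{dy}y+\int_1^\infty\big((\alpha+A_s)^2-\alpha^2\big)\frac{dy}y .$$
The integrals converge by Lemma \ref{lem:sym}.

\begin{lem}\label{lem:J}
$J(\alpha,s)=\jmath(s)-\gE\big((\alpha+\frac s2)^2-\alpha^2\big)$.
\end{lem}

\begin{proof}
The Mellin transforms of $\sin y$ and of $\xi^s/(1+\xi^s)$ give
$$\int_0^\infty y^{v-1}A_s(y)dy=\Gamma(v)\frac{\sin(\pi v/2)}{\sin(\pi v/s)},\qquad0<\Re v<1\wedge s .$$
Hence $N(y)=A_s(y)-\frac s2e^{-y}$ has Mellin transform $\Gamma(v)n(v)$ for small $|\Re v|$. Here
$$n(v)=\frac{\sin(\pi v/2)}{\sin(\pi v/s)}-\frac s2$$
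is even and vanishes to second order at zero. In particular $\int_0^\infty N\,dy/y=0$. Parseval's formula, with the contour moved to the imaginary axis, gives
$$\int_0^\infty N\,(N+se^{-y})\frac{dy}y=\frac1{2\pi}\int_\Real n(it)\big(n(it)+s\big)|\Gamma(it)|^2dt .$$
Since $|\Gamma(it)|^2=\pi/(t\sinh\pi t)$, this is the integral in the definition of $\jmath(s)$. It remains to add the value of $J$ with $A_s$ replaced by $\frac s2e^{-y}$, which is $-\alpha s\gE-\frac{s^2}4(\gE+\log2)$.
\end{proof}

By Lemma \ref{lem:sym}, $a_\rho(y/L)\to\alpha_1+A_d(y)$ and $a_f(y/L)\to\alpha_1$ as $u\to\infty$. Note that $\alpha_1+\frac d2=1$. Write
$$\cE(u)=\gE+\int_0^{1/L}(a_\rho^2-1)\frac{dx}x+\int_{1/L}^1(a_\rho^2-a_f^2)\frac{dx}x+\int_{1/L}^1(a_f^2-1)\frac{dx}x .$$
In the first two integrals substitute $x=y/L$ and use dominated convergence, justified by \eqref{grho}. This gives
$$\cE(u)=\gE+J(\alpha_1,d)+(\alpha_1^2-1)\log L+\int_0^1(a_f^2-\alpha_1^2)\frac{dx}x+o(1).$$
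Further, $a_f(x)=\alpha_2+A_\delta(\ell x)$ and $\alpha_2+\frac\delta2=\alpha_1$, so
$$\int_0^1(a_f^2-\alpha_1^2)\frac{dx}x+\int_1^\infty(a_f^2-\alpha_2^2)\frac{dx}x=J(\alpha_2,\delta)+(\alpha_2^2-\alpha_1^2)\log\ell .$$
Now use \eqref{Rfin} and Lemma \ref{lem:J}. The multiples of $\gE$ cancel, and with \eqref{lead} we obtain
\begin{equation}\label{pref}
\pi\,\cR(f)\,e^{\cE(u)}\,\Phi(u)\,u^2|\Phi''(u)|\sim C^{-2}\Lambda^{1+\alpha_1^2}.
\end{equation}

\subsection{Asymptotics of $\Phi(u)$}

Put $v=(\ell/L)^\delta$. Then
$$\Phi(u)=d\omega L+\frac L\pi\int_0^\infty\log\Big(1+\frac{vy^{-\delta}}{1+y^d}\Big)dy .$$
Insert the representation
\begin{equation}\label{mellin}
\log(1+x)=\frac1{2\pi i}\int_{\Re s=s_0}\frac{\pi x^s}{s\sin\pi s}ds,\qquad0<s_0<1,
\end{equation}
with $1/(d+\delta)<s_0<\min(1,1/\delta)$. Evaluating a beta integral, and writing $x_s=(1-\delta s)/d$, we get
$$\Phi(u)=d\omega L+\frac L{2\pi i}\int_{\Re s=s_0}\frac{v^s}{d\,s\sin\pi s}\,\frac{\Gamma(x_s)\Gamma(s-x_s)}{\Gamma(s)}ds .$$
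The integrand decays exponentially, so we may move the line just beyond $s=1/\delta$. The poles crossed are the integers $1\le k<1/\delta$ and the point $1/\delta$. Their residues give
\begin{equation}\label{Phias}
\Phi(u)=LF(v)+\ell Y_0(L)+o(1),\qquad F(v)=\sum_{0\le k<1/\delta}\binom{x_k}k\frac{v^k}{d\,x_k\sin\pi x_k}.
\end{equation}
If $1/\delta$ is not an integer, the last pole is simple and $Y_0=1/\sin(\pi/\delta)$.

If $\delta=1/N$, this pole is double. At $s=N+\tau$, the integrand multiplied by $L$ equals
$$\frac{(-1)^{N-1}\ell}{\pi\tau^2}\Big(1+\frac\tau N\Big(\log\frac\ell L-1+\frac1d\sum_{j<N}\frac1j\Big)+O(\tau^2)\Big),$$
where we used $\Gamma'(N)/\Gamma(N)+\gE=\sum_{j<N}1/j$. Hence
$$Y_0(L)=\frac{(-1)^{N-1}}{\pi N}\Big(\log\frac L\ell+1-\frac1d\sum_{j<N}\frac1j\Big).$$

\subsection{The exponent}

The exponent in \eqref{ball} contains $\max_u(\Phi(u)-u\eps^2)$. Both this maximizer and the maximizer of $LF(v)-u\eps^2$ over $\Lambda/2\le L\le2\Lambda$ satisfy $L\sim\Lambda$. Evaluating \eqref{Phias} at each of them gives
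$$\max_u\big(\Phi(u)-u\eps^2\big)=\max\big(LF(v)-u\eps^2\big)+\ell Y_0(\Lambda)+o(1).$$
Since $F-\delta vF'=d\omega Q$, the critical point on the right satisfies $u\eps^2=\omega LQ(v)$. With $t=(\ell/\Lambda)^\delta$ this means
$$L=\Lambda Q(v)^{\frac1{d-1}},\qquad v=t\,Q(v)^{-\frac\delta{d-1}}.$$
The maximum is $\Lambda M$, where $M=Q^{1/(d-1)}(F-\omega Q)$ is an analytic function of small $t$. By the Lagrange inversion formula,
$$[t^k]M=[v^k]\,Q^{e}\,(F-\omega Q)\Big(1+\frac\delta{d-1}\frac{vQ'}Q\Big),\qquad e=\frac{1-k\delta}{d-1}.$$
We simplify this using the identity $[v^k](vU'V)=[v^k]\,U(kV-vV')$.

For $k\delta<1$, the terms containing $F$ give $\frac{d\omega}{1-k\delta}[v^k]Q^{e+1}$, and the others give $-\frac{d\omega}{d-k\delta}[v^k]Q^{e+1}$. Their sum is $2B_k$.

For $k=N=1/\delta$ we have $e=0$, and $F$ and $Q$ have degree less than $N$. Therefore
$$[t^N]M=\frac\delta{d-1}[v^N]\,F\,v(\log Q)'=\frac{d\omega}{d-1}[v^N]\,Q\log Q,$$
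and $\Lambda t^N=\ell$. Terms with $k\delta>1$ contribute $o(1)$. Substituting these values and \eqref{pref} into \eqref{ball} completes the proof. \qed

\section{Proof of Theorem \ref{thm:all}}

Complete expansions, possibly with coefficients in a Banach space, are preserved by sums, products and integration. For bounded functions they are also preserved by composition with maps holomorphic near the limit. If $x=\nu F(\nu)$, where $F$ has a complete expansion and a positive limit, then successive substitution gives a complete expansion of $\nu$ in $x$.

\subsection{The coefficients of the scalar equation}

Let $\nu$ be real, $d=1+2H_{\min}$, and let $\delta_j\in(0,2)$ be the nonzero values of $2(H_j-H_{\min})$. The ratio $S(\nu)/S(\nu y)$ depends on $\nu$ only through $\mathbf t=(\nu^{-\delta_j})_j$. We treat $\mathbf t$ as a free parameter in the closed unit cube. Put
$$\Pi_N(s)=\sum_{1\le j<N}\frac1j\Big(\frac{s^{2j}}{\nu^{2j}}-\frac{S(\nu)^j}{S(s)^j}\Big),\qquad\Xi_N(y,\mathbf t)=\log\chi(\nu y)-\Pi_N(\nu y)1_{\{y\le1/2\}}.$$
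For $y>\frac12$, the function $\Xi_N$ is smooth, and it is $O(1+|\log y|)$ together with its $\mathbf t$-derivatives. For $y\le\frac12$ it is the tail of a convergent series, and each $\mathbf t$-derivative costs at most a factor $y^{-2}$. So its $\mathbf t$-derivatives of order $k$ are $O(y^{N-2k})$ there.

We claim that, for every $M$, the function $\log\sigma_\chi$ on $\cC$ is a finite sum of terms $\nu^{-e}(\log\nu)^lU(\xi)$ with $e>0$, plus $\nu^{-M}U(\xi,\nu)$. Here all functions $U$ are $O(|\xi|(1+|\xi|)^{M'})$ for some $M'$, uniformly in $\nu$.

By \eqref{hilb},
$$\log\sigma_\chi(\xi)=-\frac{2i\xi}\pi\int_0^\infty\frac{\log\chi(s)}{s^2-\xi^2}ds-\log\chi(\pm\xi),$$
with the sign that puts $\pm\xi$ in the right half-plane. The last term has the claimed form, because it differs from $\Pi_N(\pm\xi)$ by $O(|\xi/\nu|^N+|\xi/\nu|^{3N})$. In the integral we use
\begin{equation}\label{geom}
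\frac1{s^2-\xi^2}=\sum_{l<k}\frac{\xi^{2l}}{s^{2l+2}}+\frac{\xi^{2k}}{s^{2k}(s^2-\xi^2)},\qquad|s^2-\xi^2|\ge cs^2 .
\end{equation}

Consider first the contribution of $\Xi_N$. Choose $k$ large in terms of $M$, and then $N$ large in terms of $k$. After the substitution $s=\nu y$, the remainder in \eqref{geom} contributes $O(|\xi|^{2k}\nu^{-2k-1})$ to the integral. The other terms contribute $\xi^{2l}\nu^{-2l-1}\int\Xi_Ny^{-2l-2}dy$. These integrals have as many $\mathbf t$-derivatives as we wish, and Taylor's formula at $\mathbf t=0$ applies.

The contribution of $\Pi_N$ is a combination of the integrals $\int_0^{\nu/2}V(s)(s^2-\xi^2)^{-1}ds$, with $V=s^{2j}$ or $V=S^{-j}$. The part over $(0,1)$ is a bounded function of $\xi$ alone. On $(1,\nu/2)$ use \eqref{geom} with a new $k$, large in terms of $N$ and $M$. The first $k$ integrals have complete expansions, because $V$ has one. The last can be extended to $(1,\infty)$ with error $O(|\xi|^{2k}\nu^{-M})$. This proves the claim.

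Taylor's formula transfers the claim to $\sigma_\rho-\sigma_f$. By \eqref{trace}, the operators $\widetilde\cH_1-\cH$ and $\partial_T\widetilde\cH_T|_{T=1}$ have complete expansions in trace norm. Similarly, $k_T$, $k_T(0)^\circ$ and their $T$-derivatives have complete expansions at $T=1$. Hence so do $c_\pm$, $\partial_Tc_\pm$ and $\partial_T\log\widetilde\cD_T$.

It remains to treat $b$ and
$$\theta=\frac2\pi\int_0^\infty\frac{\log\psi(\nu y)-\log\psi(\nu)}{y^2-1}dy .$$
For $y\ge\frac12$, the function $\log\psi(\nu y)$ is smooth in $(y,\mathbf t)$, and it is $O(y^{-p})$ together with its $\mathbf t$-derivatives. So this range is handled by Taylor's formula in $\mathbf t$.

For $y\le\frac12$ we have $\log\psi(\nu y)=\Xi_N+\Pi_N(\nu y)+\log f(\nu y)-\log f(\nu)$. The term $\Xi_N$ is treated as before. The others lead to integrals $\int_0^{1/2}V(\nu y)\varphi(y)dy$, where $\varphi$ is smooth and $V$ is locally integrable with a complete expansion. Expand $\varphi$ at zero to a high order. Each monomial gives $\nu^{-l-1}\int_0^{\nu/2}V(s)s^lds$, which has a complete expansion. In the Taylor remainder the range $y<1/\nu$ is negligible, and elsewhere we may insert the expansion of $V$. Thus $b$ and $\theta$ have complete expansions.

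\subsection{The eigenvalues}

After division by $\zeta$, equation \eqref{scalar} reads
$$A_0(\nu)+A_1(\nu)e^{i\nu}+A_2(\nu)e^{2i\nu}=0,$$
with bounded coefficients that have complete expansions. By \eqref{quad}, $A_1\to0$, while $A_0$ and $A_2$ have nonzero limits. The two roots of the quadratic thus have opposite nonzero limits, and each has a complete expansion.

By Theorem \ref{thm:eig}, $\nu_n-\pi n$ converges. So the parity of $n$ determines which root equals $e^{i\nu_n}$. Taking logarithms, we get $\nu_n-\pi n=F_\pm(\nu_n)$, where $F_\pm$ are bounded and have complete expansions. Successive substitution proves the first assertion.

\subsection{The small ball probabilities}

Along each parity we now have
$$\lambda_n^s=c^sn^{-ds}\Big(1+\sum_{0<e<M}n^{-e}P_e(s,\log n)+O\big((1+|s|)^{M'}n^{-M}\big)\Big)$$
in any vertical strip. The sum is finite, and the $P_e$ are polynomials vanishing at $s=0$. For $e\le1$ they do not involve $\log n$, because $\nu_n=\pi n+c_0+O(n^{-c_1})$ with $c_1>0$.

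Summing over $n$ expresses $\mathcal Z(s)=\sum\lambda_n^s$ through derivatives of Riemann's zeta function. Hence $\mathcal Z$ is meromorphic in the plane, with real poles and polynomial growth in vertical strips. Its positive poles are simple and lie in $(0,1/d]$, and it is regular at zero. By \eqref{mellin},
$$\log D(u)=\frac1{2\pi i}\int_{\Re s=s_0}\frac{\pi u^s\mathcal Z(s)}{s\sin\pi s}ds,\qquad1/d<s_0<1 .$$
Moving the line to the left, we obtain
\begin{equation}\label{logD}
\log D(u)=\sum_kC_ku^{r_k}+C_0\log u+R(u),\qquad0<r_k\le1/d .
\end{equation}
The sum is finite, and the coefficient of $u^{1/d}$ is positive. The function $R$ is bounded and has a complete expansion, which can be differentiated termwise. In particular, all the sums $s_j$ of Section \ref{sec:inv} have complete expansions in $u$.

Now choose $u$ in \eqref{inv} so that $s_1=u\eps^2$. For $|t|\le L^{-2/5}$ the integrand is
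$$(1+it)^{-1}\exp\Big(\frac12\sum_{j\ge2}\frac{s_j(-it)^j}j\Big).$$
Keep the Gaussian factor, expand the rest in $t$, and use $s_j\le s_2$. For every $M$ this gives
$$\P(\|X\|_2\le\eps)=\frac{e^{(s_1-\log D(u))/2}}{\sqrt{\pi s_2}}\Big(1+\sum_{1\le j<M}\frac{p_j}{s_2^{\,j}}+O(L^{-M})\Big),$$
where the $p_j$ are polynomials in $s_3/s_2,s_4/s_2,\dots$.

Inverting $\eps^2=(\log D)'(u)$ gives a complete expansion of $u$ in $1/\eps$. By \eqref{logD}, it contains no logarithms up to and including relative order $u^{-1/d}$. Therefore the logarithm of the probability is a finite sum of negative powers of $\eps$, plus a multiple of $\log\eps$, plus a bounded function with a complete expansion. This is the second assertion. \qed

\end{document}
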